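\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{claimx}{Claim}
\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\W}{\mathcal{W}}
\title{NodeTrix Planarity is Hard with One Matrix:\\ A Proof by Counting Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A NodeTrix representation draws the clusters of a graph as adjacency matrices and the remaining edges as curves between them. Da Lozzo, Di Battista, Frati, and Patrignani proved that deciding whether crossings can be avoided is \NP-complete, even if at most three clusters have more than one vertex. We give a short proof in which only one cluster has more than one vertex. The reduction starts from {\sc Hamiltonian Cycle}, uses one kind of gadget, and rests on the formula for the angle sum of a polygon.
\end{abstract}

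\section{Introduction and Overview}\label{se:intro}

Henry, Fekete, and McGuffin~\cite{hfm} proposed NodeTrix representations for networks that are sparse overall but contain dense communities. Each community is shown as an adjacency matrix, and curves show the links between communities.

The input is a {\em flat clustered graph} $(V,E,\mathcal{C})$, that is, a simple graph $(V,E)$ whose vertices are partitioned into a family $\mathcal{C}$ of {\em clusters}. A cluster is {\em trivial} if it has a single vertex. An edge is {\em inter-cluster} if its end-vertices lie in different clusters. {\sc NodeTrix Planarity} asks for a crossing-free representation, where we may choose both the order of the vertices in each matrix and the side at which each edge leaves it.

Da Lozzo, Di Battista, Frati, and Patrignani~\cite[Theorem~1]{ddfp} proved this problem \NP-complete for instances with at most three non-trivial clusters. They reduce from {\sc Partitioned $3$-Page Book Embedding}~\cite{adn}. Three matrices are enclosed in a frame, and a case analysis shows that auxiliary edges fix the sides and synchronize the three orders. They also prove hardness with one non-trivial cluster for the variant in which the order is part of the input. Later, hardness was shown for clusters of size at most five by Di Giacomo et al.~\cite{dlprt}, and of size at most two by Besa, Da Lozzo, and Goodrich~\cite{bdg}. These two reductions use an unbounded number of non-trivial clusters, so they do not imply the theorem of~\cite{ddfp}.

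In Section~\ref{se:complexity} we prove that one non-trivial cluster suffices. This implies the theorem of~\cite{ddfp} and, to the best of our knowledge, is new. The proof needs no frame and never determines the side to which an edge attaches. We regard the outside of the matrix as a convex polygon, and each gadget as a smaller polygon inscribed in it. The gadgets have the same total angle as the large polygon, so in a planar representation they must cover all of its sides. These sides then spell out a Hamiltonian cycle.

The closest earlier reduction is due to Angelini et al.~\cite{addfpr}, for the related {\sc Clique Planarity} problem. They put all the vertices of a planar graph in one cluster, add a vertex for each face, and read a Hamiltonian path from the order of the cluster. We share this plan. However, a vertex occurs at most twice along the boundary of a cluster in their model and four times in ours, and the angle count is what controls the extra freedom. The weight $k-2$ of a face of length $k$ is the one in Grinberg's criterion~\cite{g}. Splitting a plane graph along a Hamiltonian cycle is standard for two-page book embeddings~\cite{bk}. The alternating hexagon used below is the boundary pattern of a $2\times 2$ matrix noted in~\cite{bdg}. Section~\ref{se:conclusions} lists two remaining questions.

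We end this section with the model, which is that of~\cite{ddfp}. A {\em NodeTrix representation} consists of the following.
\begin{enumerate}
\item An order $\sigma=(v_1,\dots,v_n)$ for each cluster.
\item A square, axis-parallel matrix for each cluster, whose columns from left to right and whose rows from top to bottom follow $\sigma$. Distinct matrices are disjoint. The column and the row of $v_i$ end in four segments, on the top, bottom, left, and right side. Their midpoints $t_i$, $b_i$, $\ell_i$, and $r_i$ are the {\em ports} of $v_i$. In clockwise order, the ports of the matrix are
\[
t_1,\dots,t_n,\quad r_1,\dots,r_n,\quad b_n,\dots,b_1,\quad \ell_n,\dots,\ell_1.
\]
\item A Jordan arc for each inter-cluster edge $(u,v)$, joining a port of $u$ to a port of $v$. Several arcs may use the same port.
\end{enumerate}
The representation is {\em planar} if each arc meets the matrices and the other arcs only at its end-points.

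\section{Testing NodeTrix Planarity}\label{se:complexity}

\begin{theorem}\label{th:main}
{\sc NodeTrix Planarity} is \NP-complete even if only one cluster contains more than one vertex.
\end{theorem}

\begin{proof}
Membership in \NP{} is Lemma~\ref{le:np} below. For hardness we use the theorem of Itai, Papadimitriou, and Szwarcfiter~\cite{ips} that {\sc Hamiltonian Cycle} is \NP-complete for {\em grid graphs}, the finite induced subgraphs of the integer grid.

Let $G$ be a grid graph with $n$ vertices, in its natural plane drawing. We may assume that $G$ is $2$-connected: otherwise it is not Hamiltonian, and we replace it by the $3\times 3$ grid, which is not Hamiltonian either. Thus every face is bounded by a cycle. The lexicographically smallest vertex $x$ has degree two. Let $y$ be one of its neighbors; then every Hamiltonian cycle contains the edge $(x,y)$.

Let $\W$ be the multiset of closed walks of $G$ that consists of:
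\begin{itemize}
\item two copies of the boundary of each face, including the outer face; and
\item one copy of the walk $(x,y,x,y,x,y)$, of length six.
\end{itemize}
If $G$ has $m$ edges and $f$ faces, then the face lengths add up to $2m$, and $m-f=n-2$ by Euler's formula. Hence
\begin{equation}\label{eq:count}
\sum_{W\in\W}(|W|-2)\;=\;2(2m-2f)+4\;=\;4n-4.
\end{equation}

We construct a flat clustered graph in polynomial time. Its only non-trivial cluster is $V(G)$, with no edges inside it. For each $W=(w_1,\dots,w_k)$ in $\W$ we add a {\em gadget} made of:
\begin{itemize}
\item a {\em ring}, which is a cycle $(c_1,\dots,c_k)$ of $k$ new trivial clusters; and
\item the {\em spokes} $(c_i,w_i)$, for $i=1,\dots,k$.
\end{itemize}

We first describe the planar representations of this instance in terms of polygons; see Fig.~\ref{fi:polygon}. Given an order $\sigma=(v_1,\dots,v_n)$ of $V(G)$, let $P_\sigma$ be a regular $(4n-2)$-gon whose corners are named, in cyclic order,
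\[
t_1,\dots,t_n,\ r_1,\dots,r_n=b_n,\dots,b_1,\ \ell_n,\dots,\ell_1=t_1.
\]
A corner with index $i$ has {\em label} $v_i$. A {\em tile} for a closed walk $W$ is a convex $|W|$-gon whose corners are corners of $P_\sigma$ and whose labels, read around the tile in one of the two directions, form $W$. A {\em packing} of $P_\sigma$ consists of one tile for each member of $\W$, such that the tiles have pairwise disjoint interiors.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[font=\small]
\begin{scope}[shift={(-6.8,-1.2)},scale=0.6]
  \draw[gray] (0,0) grid (4,4);
  \draw[thick] (0,0) rectangle (4,4);
  \foreach \k in {1,...,4}{
    \fill (\k-0.5,4) circle (2.5pt) node[above]{$t_{\k}$};
    \fill (\k-0.5,0) circle (2.5pt) node[below]{$b_{\k}$};
    \fill (4,4.5-\k) circle (2.5pt) node[right]{$r_{\k}$};
    \fill (0,4.5-\k) circle (2.5pt) node[left]{$\ell_{\k}$};
  }
\end{scope}
\foreach \k in {0,...,13}{\coordinate (p\k) at ({135-\k*360/14}:2);}
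\filldraw[fill=gray!25] (p0)--(p3)--(p4)--(p7)--(p10)--(p11)--cycle;
\draw[thick] (p0) \foreach \k in {1,...,13}{--(p\k)} --cycle;
\foreach \k/\lab in {0/{\ell_1=t_1\quad},1/{t_2},2/{t_3},3/{t_4},
   4/{r_1},5/{r_2},6/{r_3},7/{\quad r_4=b_4},8/{b_3},9/{b_2},
   10/{b_1},11/{\ell_4},12/{\ell_3},13/{\ell_2}}{
  \fill (p\k) circle (1.5pt);
  \node at ({135-\k*360/14}:2.35) {$\lab$};
}
\foreach \k/\lab in {0/x,3/y,4/x,7/y,10/x,11/y}{
  \node at ({135-\k*360/14}:1.65) {$\lab$};
}
\end{tikzpicture}
\caption{The ports of a matrix and the polygon $P_\sigma$, for $n=4$. If $v_1=x$ and $v_n=y$, the gray hexagon is a tile for $(x,y,x,y,x,y)$. Each white region is an $n$-gon with labels $v_1,\dots,v_n$.}
\label{fi:polygon}
\end{figure}

\begin{claimx}\label{cl:packing}
The instance has a planar NodeTrix representation in which $V(G)$ has order $\sigma$ if and only if $P_\sigma$ has a packing.
\end{claimx}

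\noindent{\em Proof of the claim.}
We may treat trivial clusters as points, since a matrix can be contracted to a point, and a point of degree three can be expanded to a small matrix with its edges on three different sides. The ports $r_n$ and $b_n$ of the large matrix are consecutive and belong to the same vertex. Spokes can be slid from one to the other without creating crossings, so we only need one of the two. The same holds for $\ell_1$ and $t_1$. On the sphere, the outside of the matrix together with its boundary is a closed disk. Map this disk homeomorphically onto $P_\sigma$, taking the $4n-2$ remaining ports to the corresponding corners. Thus the representation exists if and only if the gadgets can be drawn without crossings in the interior of $P_\sigma$, except that each spoke $(c_i,w_i)$ ends at a corner labeled $w_i$.

A packing gives such a drawing: draw each ring as a shrunken copy of its tile, and join corresponding corners by straight segments.

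Conversely, take such a drawing. Consider the gadget of $W=(w_1,\dots,w_k)$, and let $p_i$ be the corner at which its $i$-th spoke ends, with indices modulo $k$. The spokes cut the annulus between the ring and the boundary of $P_\sigma$ into $k$ sectors. Hence $p_1,\dots,p_k$ go once around that boundary, and the $i$-th sector meets it in the arc from $p_i$ to $p_{i+1}$. Since $w_i\ne w_{i+1}$, none of these arcs is a single point. So $p_1,\dots,p_k$ are distinct, and their convex hull is a tile for $W$.

Any other gadget, with the ends of its spokes removed, is connected and avoids the gadget of $W$. Its spokes lead to the boundary, so it lies in one sector, say the $i$-th. All the corners of its tile are then on the arc from $p_i$ to $p_{i+1}$. The line through $p_i$ and $p_{i+1}$ therefore separates the interiors of the two tiles. This proves the claim.

\medskip
It remains to show that $G$ is Hamiltonian if and only if some $P_\sigma$ has a packing.

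\smallskip
($\Longrightarrow$) Let $H$ be a Hamiltonian cycle. As it contains $(x,y)$, we can list its vertices as $\sigma=(v_1,\dots,v_n)$ with $v_1=x$ and $v_n=y$. The diagonals $t_1t_n$, $r_1r_n$, $b_1b_n$, and $\ell_1\ell_n$ cut $P_\sigma$ into the hexagon $t_1t_nr_1r_nb_1\ell_n$ and four $n$-gons, each labeled $v_1,\dots,v_n$. The hexagon is a tile for $(x,y,x,y,x,y)$. The edges of $G$ inside $H$ are non-crossing chords of $H$. Drawn as diagonals of one of the $n$-gons, they cut it into one tile for each face inside $H$. The same holds for the edges and faces outside $H$, including the outer face. Using two $n$-gons for the inside and two for the outside gives a packing.

\smallskip
($\Longleftarrow$) Take a packing of $P_\sigma$, where $\sigma=(v_1,\dots,v_n)$. The angles of a $k$-gon add up to $(k-2)\pi$. By~\eqref{eq:count}, the angles of all the tiles add up to $(4n-4)\pi$, which is exactly the angle sum of $P_\sigma$. At each corner of $P_\sigma$, the tiles occupy non-overlapping parts of the angle of $P_\sigma$. Since the totals agree, they fill this angle at every corner.

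Now let $pq$ be a side of $P_\sigma$. As the angle at $p$ is filled, some tile has a side that leaves $p$ in the direction of $q$. This side ends at $q$, because no third corner of $P_\sigma$ is collinear with $p$ and $q$. So the labels of $p$ and $q$ are consecutive in a walk of $\W$, and hence adjacent in $G$. Applying this to the sides $t_1t_2,\dots,t_{n-1}t_n$ and $t_nr_1$ shows that $(v_1,\dots,v_n)$ is a Hamiltonian cycle of $G$.
\qed
\end{proof}

For completeness we prove membership in \NP, by essentially the argument of~\cite{ddfp}.

\begin{lemma}\label{le:np}
{\sc NodeTrix Planarity} belongs to \NP.
\end{lemma}

\begin{proof}
A certificate lists the order of each cluster, the two ports of each inter-cluster edge, and the order of the edges at each port. Consider the multigraph with one vertex per cluster and one edge per inter-cluster edge. Reading the ports of each matrix clockwise defines a rotation system for it. We accept if this rotation system is planar, which is checked in polynomial time by tracing the faces and applying Euler's formula to each connected component.

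A planar representation yields an accepted certificate, as is seen by contracting its matrices to points. Conversely, take a plane drawing with the certified rotation system. Within a small disk around each vertex, insert the matrix and lead the edges to their ports. The two cyclic orders agree, so no crossing is needed.
\qed
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

One non-trivial cluster already makes {\sc NodeTrix Planarity} \NP-complete. This number is optimal unless $\mathbb{P}=\NP$, since with trivial clusters only the problem is ordinary planarity testing. In our instances every trivial cluster has degree three, and the edges inside the large cluster can be chosen arbitrarily without affecting the proof.

Our argument leaves two questions. First, is the problem still hard with one non-trivial cluster when the side of every edge is prescribed? For that variant, two clusters are known to suffice~\cite{ddfp}. Second, with free sides and free orders, what is the complexity when the total number of clusters, trivial ones included, is constant?

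\end{document}
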